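\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\OO}{\mathcal O}
\newcommand{\Oh}{\widehat{\mathcal O}}
\newcommand{\MM}{\mathcal M}
\newcommand{\II}{\mathbf I}
\newcommand{\JJ}{\mathbf J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Id\`eles with cycle module coefficients in every dimension}
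\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braunling resolved cycle module sheaves on smooth surfaces by id\`eles with completed local factors. We construct such a resolution in every dimension. It applies to smooth varieties over any field and, for continuous coefficients, to excellent regular schemes over a perfect field. For smooth varieties we find a subcomplex which is still a flasque resolution and carries products and pullbacks, as Braunling expected for products on surfaces. The main tool is a Gersten property for Beilinson's local factors which involves only algebraic subvarieties.
\end{abstract}

\maketitle

\section{Motivation}

A divisor on a smooth curve $X$ with function field $K$ can be given by one local equation at each closed point. Nothing is lost by taking these equations in the completions, and one arrives at
\[
\Pic X=K^\times\big\backslash \prod\nolimits'_x\widehat K_x^\times\big/\prod\nolimits_x\Oh_x^\times .
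\]
In higher dimension the points are replaced by flags $\Delta=(x_0>\dots>x_p)$. Repeated localization and completion attaches a ring $\Oh_\Delta$ to each flag. Given coefficients $M$, such as $K$-theory or Galois cohomology, one wants restricted products $\prod'_\Delta M(\Oh_\Delta)$ which compute the cohomology of the associated Zariski sheaf $\MM$. Braunling \cite{Br} found them for smooth surfaces and all big cycle modules. His result raises two questions.

\begin{enumerate}
\item Is there such a resolution in every dimension, and beyond smooth varieties?
\item Can products be computed by the flag formula
\begin{equation}\label{cup}
(e\cup f)_{x_0\dots x_{p+q}}=e_{x_0\dots x_p}\cdot f_{x_p\dots x_{p+q}}\ ?
\end{equation}
\end{enumerate}
An example of Gorchinskiy shows that \eqref{cup} does not preserve Braunling's id\`eles. Braunling suggests that it should be defined on a subcomplex \cite[end of \S4]{Br}. Our answer is the following.

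\begin{theorem}[Main Theorem]\label{main}
Let $X$ be an integral excellent regular scheme of finite dimension $n$ over a field $k$, and let $M$ be a big cycle module. Assume that
\begin{itemize}
\item[(a)] $X$ is a smooth variety over $k$, or
\item[(b)] $k$ is perfect and $M$ is continuous (see \S\ref{s:cycle}).
\end{itemize}
\begin{enumerate}
\item The id\`ele sheaves of \S\ref{s:ideles} form a flasque resolution
\[
0\longrightarrow\MM\longrightarrow\II_M^0\longrightarrow\II^1_M\longrightarrow\dots\longrightarrow\II_M^n\longrightarrow0 .
\]
For smooth surfaces it is the resolution of \cite{Br}.
\item On every open $U$, iterated boundary maps give a quasi-isomorphism $\rho$ from $\II^\bullet_M(U)$ to Rost's cycle complex $C^\bullet(U,M)$.
\item In case (a) there is a subcomplex $\JJ_M^\bullet\subseteq\II_M^\bullet$ which is also a flasque resolution of $\MM$ and contains all families with finitely many nonzero components. For every pairing $M\times N\to P$, formula \eqref{cup} defines a morphism of complexes $\JJ_M^\bullet\otimes\JJ_N^\bullet\to\JJ_P^\bullet$ inducing the cup product. Every morphism of smooth varieties induces a pullback on $\JJ^\bullet$, compatible with products and with composition.
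\end{enumerate}
\end{theorem}

For the usual coefficients, (b) covers all excellent regular schemes of finite dimension that contain a field. Neither hypothesis in (b) can be dropped (Examples \ref{ex:cont} and \ref{ex:perf}). We do not know whether part (3) holds in case (b).

On a surface the full cycle complex of each $\Oh_\Delta$ is acyclic. This fails in higher dimension (Example \ref{ex:pic}). What survives is a complex indexed by the points of $X$.

\begin{theorem}\label{local}
Assume (a) or (b). For every nonempty flag $\Delta$ the sequence
\[
0\to M(\Oh_\Delta)\to M(\Oh_\Delta\otimes K)\to\bigoplus_{y\in X^{(1)}}M(\Oh_\Delta\otimes\kappa(y))\to\bigoplus_{y\in X^{(2)}}M(\Oh_\Delta\otimes\kappa(y))\to\cdots
\]
is exact. Here $K$ is the function field of $X$, and $M(-)$ denotes unramified elements.
\end{theorem}

The proof is in \S\ref{s:app}. For products we need a version which is uniform in $\Delta$. We obtain it by regarding whole families of local components as a single cycle module over $X$.

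\medskip\noindent\textit{An application.}
Take Milnor or Quillen $K$-theory as coefficients. For all $p$ the theorem gives
\[
\CH^p(X)\cong H^p(\II^\bullet_{K_p}(X)).
\]
For a smooth variety and $p=n$, this presents $\CH_0(X)$ as a quotient of a restricted product of the groups $K_n$ of $n$-local fields. For proper $X$ over a finite field, that quotient is the source of the unramified reciprocity map of Kato and Saito \cite{KS}. On smooth varieties the cup product for Quillen $K$-theory is the intersection product up to sign \cite{Gr}. So \eqref{cup} describes the whole Chow ring through completed local data.

\medskip\noindent\textit{History.}
Ad\`eles on surfaces are due to Parshin \cite{Par}. Beilinson \cite{Be} and Huber \cite{Hu} treated quasi-coherent sheaves in all dimensions, and Osipov \cite{Os} studied $K$-theoretic ad\`eles on surfaces. Apart from \cite{Br}, the closest work is Gorchinskiy's \cite{Go}. He constructs a multiplicative and contravariant resolution in all dimensions, for smooth varieties over an infinite perfect field, whose local factors are not completed. Our map $\rho$ follows his residue map and Braunling's. Uniform local exactness is also central to his proof, where it is organized by patching systems. The higher id\`eles of Kerz and Zhao \cite{KZ} concern the top degree. Kim \cite{Ki} proves descent for the $K$-theory spectra of the full ad\`ele rings, which is a different statement from a resolution of the individual sheaves. In \S\ref{s:app} we adapt methods of Quillen \cite{Qu}, Rost \cite{Ro} and Panin \cite{Pa}.

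\section{Cycle modules}\label{s:cycle}

\subsection{Conventions}
Schemes are separated, Noetherian, excellent and defined over $k$. Varieties are integral. We write $Y^{(a)}$ for the set of points of codimension $a$.

As in \cite[\S2.1]{Br}, a \emph{big cycle module} $M$ assigns a graded abelian group to every field extension of $k$, finitely generated or not. It has Rost's four operations: restriction $\res$ (\textbf{D1}), corestriction $\cor$ along finite extensions (\textbf{D2}), multiplication by Milnor $K$-theory (\textbf{D3}), and boundary maps $\partial_v$ (\textbf{D4}). Here $v$ is any discrete valuation which is trivial on $k$ and has an excellent valuation ring. The operations satisfy the premodule rules \textbf{R1a}--\textbf{R3e} and the axioms \textbf{FD} and \textbf{C} of \cite[\S\S1--2]{Ro}. Pairings satisfy \textbf{P1}--\textbf{P3} of \cite[Def.~2.1]{Ro}. All our maps are homogeneous, and we usually omit the grading.

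We call $M$ \emph{continuous} if $M(F)=\colim M(F')$, where $F'$ runs through the finitely generated subextensions of $F/k$. Milnor $K$-theory, Quillen $K$-theory and Galois cohomology with coefficients $\mu_m^{\otimes *}$ are continuous and are defined over the prime field.

For a Cohen--Macaulay scheme $Y$, the cycle complex has terms $C^a(Y,M)=\bigoplus_{y\in Y^{(a)}}M(\kappa(y))$, differential $\partial$, and cohomology $A^a(Y,M)$. The elements of $M(Y):=A^0(Y,M)$ are called \emph{unramified}. They form the sheaf $\MM$. Finite pushforward commutes with $\partial$, multiplication by a unit anticommutes with $\partial$, and closed subschemes give localization sequences; see \cite[\S\S3--5]{Ro} and \cite[\S2.2]{Br}.

\subsection{Cycle modules over a scheme}
A \emph{field over $X$} is a morphism $\Spec F\to X$ such that $F$ is finitely generated over the residue field of the image point. That point is the \emph{centre} of $F$. Cycle modules \emph{over $X$} are defined on these fields, with boundary maps for the discrete valuation rings essentially of finite type over $X$. For $X$ of finite type this is the setting of \cite{Ro}. If $g\colon X'\to X$ is of finite type, a cycle module $N$ over $X$ restricts to a cycle module $g^{-1}N$ over $X'$.

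Let $S\to X$ be a regular morphism. For a field $F$ over $X$, the scheme $S_F=S\times_X\Spec F$ is regular. We put
\[
M_S(F)=M(S_F).
\]
For morphisms of finite type this is a special case of \cite[\S7]{Ro}.

\begin{lemma}\label{MS}
\begin{enumerate}
\item $M_S$ is a cycle module over $X$, and $g^{-1}M_S=M_{S\times_XX'}$.
\item If $S'\to X$ is also regular, a flat $X$-morphism $S'\to S$ induces a morphism $M_S\to M_{S'}$.
\item Let $X$ be regular. Then $C^\bullet(X,M_S)$ is the subcomplex of $C^\bullet(S,M)$ consisting of the chains $\alpha$ such that $\alpha$ and $\partial\alpha$ are supported on generic points of fibres of $S\to X$. In particular $A^0(X,M_S)=M(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q_F$ be the product of the function fields of $S_F$, so that $M_S(F)\subseteq M(Q_F)$. For $F\subseteq E$ the map $S_E\to S_F$ is flat, and $Q_E=Q_F\otimes_FE$ if $E/F$ is finite. So \textbf{D1}--\textbf{D3} are defined factor by factor. For a valuation $v$, the scheme $S\times_X\Spec\OO_v$ is regular. Each generic point of its closed fibre gives a valuation $w$ on a factor of $Q_F$, of ramification index one over $v$. Put $\partial_v=(\partial_w)_w$.

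These operations preserve unramified elements. This follows from \textbf{R3a} and \textbf{R3c} for \textbf{D1}, from \textbf{R3b} for \textbf{D2}, from \textbf{R3e} for \textbf{D3}, and from $\partial^2=0$ for \textbf{D4}. Regular base change preserves ramification indices and the lengths occurring in \textbf{R1c}, and it commutes with normalization. Hence each premodule rule for $M_S$ is the same rule for $M$, applied to the factors.

For the same reason, on a scheme $V$ of finite type over $X$, the boundary maps of $M_S$ are those of $M$ on $V\times_XS$ between generic points of fibres. An element of $M(S_{\kappa(y)})$ has no boundary inside the fibre over $y$. Its boundary is therefore supported on generic points of fibres over points of codimension one in $\overline{\{y\}}$. This gives \textbf{FD}, \textbf{C} and (3). The map in (2) is factorwise restriction. It commutes with the operations by \textbf{R1a}, \textbf{R1c}, \textbf{R2a} and \textbf{R3a}.
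\end{proof}

\subsection{Values and pullback}\label{ss:values}
We need the pullback of unramified elements along some non-flat maps; compare \cite[\S12]{Ro}. This subsection applies to a big cycle module on regular schemes. It applies equally to a cycle module over $X$ on regular $X$-schemes of finite type.

Let $R$ be a regular local ring and $t$ a regular parameter. For $\alpha$ unramified at $(t)$ put $\alpha|_t=\partial_t(\{t\}\alpha)$. By \textbf{R3e} this depends only on the ideal $(t)$. By $\partial^2=0$, the map $\partial_t$ sends $M(R[1/t])$ to $M(R/t)$. Suppose that $t,u$ are part of a regular system of parameters. Then $\partial^2(\{u\}\alpha)=0$ reads
\begin{equation}\label{commute}
\partial_t(\alpha|_u)=(\partial_t\alpha)|_u\qquad\text{for }\alpha\in M(R[1/t]).
\end{equation}
Applying this to $\{t\}\alpha$ gives $(\alpha|_u)|_t=(\alpha|_t)|_u$ for $\alpha\in M(R)$.

Define the \emph{value} $\alpha(y)\in M(\kappa(y))$ at the closed point $y$ by restricting successively along a regular system of parameters. It does not depend on the system. In dimension one this was just noted. In higher dimension, induction shows that it depends at most on the first parameter. Two linearly independent first parameters give the same result, and two dependent ones can be compared with a third.

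Say that a morphism $g\colon Y'\to Y$ of regular schemes \emph{admits pullback} if every local section $\alpha$ of $\MM$ has an unramified $g^*\alpha$ with $(g^*\alpha)(y')=\res\alpha(gy')$ for all $y'$. Such a $g^*\alpha$ is unique. Hence the property is stable under composition, and pullbacks compose.

\begin{lemma}\label{pullback}
Closed immersions of regular schemes and regular morphisms admit pullback.
\end{lemma}

\begin{proof}
For a closed immersion, compute values with a system of parameters whose first members cut out $Y'$. For a regular morphism, put $g^*\alpha=\res\alpha$ and extend a system of parameters at $gy'$ to one at $y'$. Use \textbf{R3a} for the former parameters and \textbf{R3d} for the remaining ones.
\end{proof}

Factoring through the graph, we see that all morphisms of smooth varieties admit pullback. If $k$ is perfect, so does every morphism from a regular affine scheme to a localization of a smooth affine $k$-scheme. By \textbf{P1}--\textbf{P3}, values and pullbacks respect pairings.

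\section{The local factors of the ad\`eles}\label{s:factors}

Write $x\ge y$ if $y\in\overline{\{x\}}$. Let $\Fl_p$ be the set of flags $\Delta=(x_0\ge\dots\ge x_p)$ in a scheme $X$, and let $\Fl_{-1}=\{\emptyset\}$. A flag is \emph{degenerate} if it repeats an entry. Juxtaposition denotes concatenation of flags.

Put $X_\emptyset=X$. For $\Delta=xT$, let $\Oh_\Delta$ be the $\mm_x$-adic completion of the ring of $X_T\times_X\Spec\OO_x$, and put $X_\Delta=\Spec\Oh_\Delta$. These are the local factors of Beilinson's ad\`eles \cite{Be,Hu,Ye}. Repeating an entry of $\Delta$ does not change $X_\Delta$. The construction is functorial for morphisms of schemes.

\begin{lemma}\label{factors}
\begin{enumerate}
\item $X_\Delta$ is excellent, and $X_\Delta\to X$ is regular.
\item The fibre of $X_{xT}$ over $y$ is empty unless $y\ge x$. The map $X_{xT}\to X_T$ is an isomorphism on the fibres over $x$.
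\item For a subflag $\Gamma$ of $\Delta$, the natural map $X_\Delta\to X_\Gamma$ is flat. For $g\colon X'\to X$ of finite type and a flag $\Delta'$ in $X'$, the map $X'_{\Delta'}\to X'\times_XX_{g\Delta'}$ is flat.
\item If $g$ is finite, then $X'\times_XX_\Delta=\coprod_{g\Delta'=\Delta}X'_{\Delta'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the length of the flag. The adic completion of an excellent ring is excellent, by Gabber's theorem \cite[Main Thm.~2]{KuS}, and the completion map is regular \cite[7.8.3(v)]{EGA}. This gives (1). Part (2) is immediate.

By the local flatness criterion, a flat map of Noetherian rings stays flat after completing both rings along an ideal of the source. This gives the first claim in (3). For the second, let $\Delta'=x'T'$ and $g\Delta'=xT$. Localize the flat map $X'_{T'}\to X'\times_XX_T$ at $x'$ and complete along $\mm_{x'}$. As $\mm_x\subseteq\mm_{x'}$, the resulting target is also the spectrum of the $\mm_{x'}$-adic completion of $\OO_{x'}\otimes_{\OO_x}\Oh_{xT}$. So it is flat over $X'\times_XX_{xT}$.

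For (4), completion commutes with finite base change, and $(g_*\OO_{X'})_x/\mm_x^m=\prod_{gx'=x}\OO_{x'}/\mm_x^m\OO_{x'}$ for all $m$.
\end{proof}

We write $M_\Delta$ for the cycle module $M_{X_\Delta}$ over $X$. In this notation, Theorem \ref{local} says that $A^a(X,M_\Delta)=0$ for $a>0$ and $\Delta\ne\emptyset$. We also need the ordinary Gersten property.

\begin{proposition}\label{gersten}
Under (a) or (b), the sheaves $U\mapsto C^a(U,M)$ form a flasque resolution of $\MM$.
\end{proposition}

In case (a) this is \cite[Thm.~6.1]{Ro}. Case (b) is Lemma \ref{panin} below.

\begin{example}\label{ex:pic}
The full cycle complex of $\Oh_\Delta$ need not be acyclic. Let $k=\overline{\mathbf Q}$ and $X=\Spec k[u_1,u_2,u_3,s]$. Let $y$ be the generic point of the hypersurface $V\colon u_1^3+u_2^3+u_3^3=0$, and let $x$ be the origin. The blow-up of $\Spec\Oh_{V,x}$ along $(u_1,u_2,u_3)$ is regular. It retracts onto its exceptional divisor $E\times\Spec k[[s]]$, where $E$ is the Fermat cubic. So its Picard group is uncountable. Tensoring with $\kappa(y)$ removes only countably many divisors. Hence
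\[
A^1(\Spec\Oh_{yx},K_1)=\Pic\Oh_{yx}=\Pic(\Oh_{V,x}\otimes\kappa(y))\ne0 .
\]
\end{example}

\section{Id\`eles with cycle module coefficients}\label{s:ideles}

Let $X$ be integral and regular of finite dimension, with generic point $\eta$. For $p\ge-1$ consider the cycle premodule over $X$
\[
\Pi^p=\prod_{\Delta\in\Fl_p}M_\Delta .
\]
Thus $\Pi^{-1}=M$. The flat maps of Lemma \ref{factors}(3) make $\Pi^\bullet$ an augmented cosimplicial premodule. Its cofaces $d^i$ omit the $i$-th entry of a flag, and its codegeneracies $s^i$ repeat it. Put $\delta=\sum(-1)^id^i$.

Let $F$ have centre $x$. By Lemma \ref{factors}(2), we have $M_{xT}(F)=M_T(F)$ if $xT$ is a flag, and $M_T(F)=0$ otherwise. So we can define
\[
\eps\colon\Pi^p(F)\to\Pi^{p-1}(F),\qquad(\eps f)_T=f_{xT},
\]
with $\eps=0$ on $\Pi^{-1}$. This map commutes with \textbf{D1}--\textbf{D3}, but not with \textbf{D4}. For $i\geq 1$ it satisfies
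\begin{equation}\label{eps}
\eps d^0=1,\qquad\eps d^i=d^{i-1}\eps,\qquad\eps s^0=\eps\eps,\qquad\eps s^i=s^{i-1}\eps .
\end{equation}
In particular $\eps\delta+\delta\eps=1$.

An \emph{array} is an element $(c_{y,\Delta})$ of $\prod_{y\in X^{(a)}}\Pi^p(\kappa(y))$. We call it \emph{finite} if, for each fixed $\Delta$, almost all $c_{y,\Delta}$ vanish. The maps $\delta$ and $\eps$ act on all arrays. The finite arrays form the group $\prod_\Delta C^a(X,M_\Delta)$, on which $\partial$ and $\delta$ act and commute. By Lemma \ref{MS}(3), the finite arrays with $a=0$ and $\partial c=0$ are the elements of $\prod_\Delta M(\Oh_\Delta)$.

\begin{definition}\label{def:I}
A \emph{$p$-id\`ele} is a family $f\in\prod_{\Delta\in\Fl_p}M(\Oh_\Delta)$, vanishing on degenerate flags, such that the arrays
\[
\rho_0f=\eps f,\qquad\rho_af=\eps\partial\rho_{a-1}f\quad(1\le a\le p)
\]
are successively finite. The $p$-id\`eles on an open $U$ form the group $\II^p(U)=\II^p_M(U)$. We put $\rho f=(-1)^{p(p+1)/2}\rho_pf\in C^p(U,M)$.
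\end{definition}

Explicitly, with $x_i$ running through $X^{(i)}$,
\begin{equation}\label{explicit}
(\rho_af)_{y,\Gamma}=\sum_{x_{a-1}}\partial^{x_{a-1}}_y\cdots\sum_{x_1}\partial^{x_1}_{x_2}\,\partial^\eta_{x_1}f_{\eta x_1\dots x_{a-1}y\Gamma}.
\end{equation}

\begin{example}
Let $X$ be a smooth surface, and let $y$ denote curves and $x$ closed points. There is no condition in degree $0$. In degree $1$ we ask that $\partial_yf_{\eta y}=0$ for almost all $y$. In degree $2$ we ask that, for each $x$, $\partial_yf_{\eta yx}=0$ for almost all $y$, and that $\sum_y\partial^y_x\partial_yf_{\eta yx}=0$ for almost all $x$. These are the conditions of \cite[\S4]{Br}.
\end{example}

\begin{lemma}\label{Icomplex}
$(\II^\bullet,\delta)$ is a complex of flasque sheaves, and $\rho$ is a morphism of complexes.
\end{lemma}

\begin{proof}
Vanishing on degenerate flags defines the normalized complex, so it is preserved by $\delta$. Let $f$ be a $p$-id\`ele. Read $\partial\rho_{-1}f$ as $f$ and $\rho_{p+1}f$ as $0$. From $\partial f=0$, $\partial^2=0$ and $\eps\delta=1-\delta\eps$ we get by induction
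\[
\rho_a\delta f=(-1)^a(\partial\rho_{a-1}f-\delta\rho_af)\qquad(0\le a\le p+1).
\]
The right side is finite, so $\delta f$ is an id\`ele. The case $a=p+1$ gives $\rho\delta=\partial\rho$.

By \eqref{explicit}, each finiteness condition with $a<p$ involves only flags with one fixed last entry. The condition for $a=p$ asks that a quantity depending only on the flags ending in $y$ vanish for almost all $y$. A flag lies in an open set exactly when its last entry does. Hence id\`eles can be restricted, extended by zero, and glued over finite covers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
We show that $\rho$ is a quasi-isomorphism on global sections. The same then holds on each open set, and (1) follows from Proposition \ref{gersten}.

We prove a relative statement. Let $T$ be a nondegenerate flag. Let $U_T$ be the punctured spectrum of the local ring at the first entry of $T$, and let $U_\emptyset=X$. Repeat Definition \ref{def:I} on $U_T$, with $M_{\Gamma T}$ in place of $M_\Gamma$. The computation in Lemma \ref{Icomplex} is unchanged. It gives a complex $\II_T^\bullet$ and a morphism
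\[
\rho^T\colon\II_T^\bullet\longrightarrow C^\bullet(U_T,M_T).
\]
We claim that $\rho^T$ is a quasi-isomorphism. We use induction on the codimension of the first entry of $T$, and treat $T=\emptyset$ last. If $U_T$ is empty there is nothing to prove.

Filter $\II_T^\bullet$ by the subcomplexes of families supported on flags $\Gamma$ whose last entry has codimension at least $c$. Filter the target by degree. These filtrations are finite, and $\rho^T$ respects them. So it suffices to treat the $c$-th graded pieces.

For $x\in U_T^{(c)}$ consider the complex in degrees $0,\dots,c$
\[
L_x=\big[\,M(\Oh_{xT})\to\II^0_{xT}\to\dots\to\II_{xT}^{c-1}\,\big].
\]
It has a morphism $\lambda_x=\partial\rho^{xT}$ to the group $M_{xT}(\kappa(x))=M_T(\kappa(x))$, placed in degree $c$. For $c=0$ we take $\lambda_x$ to be the identity. By the induction hypothesis, $\rho^{xT}$ gives a quasi-isomorphism from $L_x$ to
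\[
\big[\,M(\Oh_{xT})\to C^0(X,M_{xT})\to\dots\to C^{c-1}(X,M_{xT})\,\big].
\]
The last nonzero term of $C^\bullet(X,M_{xT})$ is $M_{xT}(\kappa(x))$, in degree $c$. So Theorem \ref{local} shows that $\lambda_x$ is a quasi-isomorphism. Its target is concentrated in one degree, so it is surjective with acyclic kernel.

Now sort the finiteness conditions by the last entry, as in Lemma \ref{Icomplex}. For a $p$-id\`ele, the conditions with $a<p$ say that the components at the flags ending in $x$ form an element of $L_x^p$. The condition $a=p$ affects the $c$-th graded piece only if $p=c$. It then says that $\lambda_x$ vanishes on this element for almost all $x$. Thus the graded piece is the preimage of $\bigoplus_xM_T(\kappa(x))$ under
\[
\prod\nolimits_x\lambda_x\colon\prod\nolimits_xL_x\longrightarrow\prod\nolimits_xM_T(\kappa(x))[-c].
\]
Up to sign, $\rho^T$ induces this map on it. The induced map is surjective onto the direct sum, and its kernel $\prod_x\ker\lambda_x$ is acyclic.
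\end{proof}

The next two examples show that both hypotheses in (b) are needed.

\begin{example}[Continuity]\label{ex:cont}
Let $k=\mathbf Q$. Put $M(F)=K^M_*(F)$ if some finite extension of $F$ contains $\overline{\mathbf Q}$, and $M(F)=0$ otherwise. This is stable under \textbf{D1}--\textbf{D4}, so it is a big cycle module. Choose $z_1,z_2,\ldots\in\overline{\mathbf Q}[[t]]$, algebraically independent over $\mathbf Q(t)$, whose constant terms exhaust $\overline{\mathbf Q}$. Let $K=\mathbf Q(t,z_1,z_2,\dots)$ and $R=K\cap\overline{\mathbf Q}[[t]]$. Then $R$ is a discrete valuation ring of characteristic zero, hence excellent, and its completion is $\overline{\mathbf Q}[[t]]$. As $K$ is purely transcendental, $M(K)=0$. With coefficients $M_1$, the id\`ele complex of the local scheme $\Spec R$ is $\overline{\mathbf Q}[[t]]^\times\to\overline{\mathbf Q}((t))^\times$. It has $H^1=\mathbf Z$, so part (1) fails.
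\end{example}

\begin{example}[Perfectness]\label{ex:perf}
Let $k=\mathbf F_\ell(b,c)$ with $b,c$ indeterminates. Let $M(F)\subseteq K_*^M(F)$ be the image of the corestriction from $F(b^{1/\ell})$. By \textbf{R1c}, \textbf{R2b} and \textbf{R3b} this is a big cycle module, and it is continuous. Let $R$ be the localization of $k[z,t]/(z^\ell-b-ct^\ell)$ at $(t)$. It is a discrete valuation ring with residue field $k'=k(b^{1/\ell})$. Adjoining $b^{1/\ell}$ to its fraction field $K$, or to $\widehat K$, is the same as adjoining $c^{1/\ell}$. This extension has residue degree $\ell$. So the boundary maps from $M_1(K)$ and $M_1(\widehat K)$ to $M_0(k')=\mathbf Z$ both have image $\ell\mathbf Z$. Hence $\rho$ induces the zero map to $A^1(\Spec R,M_1)=\mathbf Z/\ell$, and part (2) fails.

The ring $\widehat R$ also shows that the Gersten property for complete rings in \cite[Thm.~2]{Br} needs a proviso when $k$ is imperfect, such as the existence of a coefficient field containing $k$. We do not use that theorem.
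\end{example}

\section{Products and pullbacks}\label{s:products}

In this section $X$ is a smooth variety and $M$ is any big cycle module. The premodule $\Pi^p$ violates the finiteness axiom \textbf{FD}. We pass to the part of it on which this axiom holds and continues to hold after applying $\eps$.

\begin{definition}
A family $f\in\Pi^p(F)$ is \emph{bounded} if $\partial_vf=0$ for almost all $v\in V^{(1)}$, where $V$ is a normal variety over $X$ with function field $F$. This does not depend on $V$. The family is \emph{admissible} if everything obtained from it by finitely many of the operations
\[
\res,\qquad\text{multiplication by a symbol},\qquad\partial_v,\qquad\eps
\]
is bounded. We write $J^p(F)$, or $J^p_X(F)$ or $J^p_M(F)$, for the group of admissible families.
\end{definition}

The definition gives the following test.
\begin{itemize}
\item[$(\star)$] Let $Q^p(F)\subseteq\Pi^p(F)$ be subgroups consisting of bounded families. If the four operations above map $Q$ into $Q+J$, then $Q\subseteq J$.
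\end{itemize}
For a set $\Sigma\subseteq\Fl_p$, let $1_\Sigma$ be the projection which keeps the components indexed by $\Sigma$.

\begin{lemma}\label{J}
\begin{enumerate}
\item $J^p$ is a cycle module over $X$, and $\eps J^p\subseteq J^{p-1}$.
\item $J^p$ contains all finitely supported families and is stable under every $1_\Sigma$. In particular $J^{-1}=M$, and $M_\Delta$ is a direct summand of $J^p$ for $\Delta\in\Fl_p$.
\item The maps $d^i$ and $s^i$ preserve admissibility.
\item For a pairing $M\times N\to P$, the componentwise product maps $J^p_M\times J^p_N$ to $J_P^p$.
\item A morphism $g\colon X'\to X$ of smooth varieties induces a morphism $g^\sharp\colon g^{-1}J_X^\bullet\to J_{X'}^\bullet$ of cosimplicial cycle modules.
\item For $U\subseteq X$ open and $p\ge0$, extension by zero maps $J^p_U$ to $J^p_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply $(\star)$ to the groups generated by the families in question.

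(1) Only stability under $\cor$ needs proof, since \textbf{FD} holds by definition and \textbf{C} holds componentwise. Sums of corestrictions of admissible families are bounded by \textbf{R3b}. They are stable under the four operations by \textbf{R1c}, \textbf{R2b}, \textbf{R3b} and $\eps\cor=\cor\eps$.

(2) Finitely supported families are stable under the operations, and they are bounded by \textbf{FD} for $M_\Delta$. The map $1_\Sigma$ is a morphism of premodules. On a field with centre $x$ we have $\eps1_\Sigma=1_{\Sigma'}\eps$, where $\Sigma'=\{T:xT\in\Sigma\}$.

(3) These maps are morphisms of premodules and satisfy \eqref{eps}.

(4) A uniformizer $\pi$ of $v$ is also a uniformizer of the valuations $w$ in the proof of Lemma \ref{MS}. So \textbf{P3} holds for families: with $s(f)=\partial_v(\{-\pi\}f)$,
\[
\partial_v(ef)=\partial_ve\cdot s(f)\pm s(e)\cdot\partial_vf+\{-1\}\,\partial_ve\cdot\partial_vf .
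\]
Hence sums of products of admissible families are bounded and stable under $\partial_v$. For the other operations use \textbf{P1}, \textbf{P2} and $\eps(ef)=\eps e\cdot\eps f$.

(5) Let $(g^\sharp f)_{\Delta'}$ be the pullback of $f_{g\Delta'}$ along the flat map $X'_{\Delta'}\to X'\times_XX_{g\Delta'}$. By Lemma \ref{MS} this defines a morphism of premodules. It commutes with $d^i$, $s^i$ and $\eps$.

(6) Extension by zero preserves boundedness. It commutes with the operations as long as the centres lie in $U$, and for $p=0$ the map $\eps$ lands in $J^{-1}=M$. A valuation centred outside $U$ gives boundary zero, by Lemma \ref{factors}(2).
\end{proof}

The uniform version of Theorem \ref{local} is the following. It is proved in \S\ref{ss:smooth}.

\begin{proposition}\label{uniform}
We have $A^a(X,J^p)=0$ for all $a>0$ and $p\ge0$.
\end{proposition}

\begin{definition}
Let $\JJ^p(U)=\JJ_M^p(U)$ be the normalized part of $A^0(U,J_U^p)$. It consists of the families $f\in\prod_\Delta M(\Oh_\Delta)$, indexed by the nondegenerate $p$-flags in $U$, which are admissible as elements of $\Pi^p(K)$.
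\end{definition}

For instance, consider the family in Gorchinskiy's example. It lives on $\Spec k[s,t]$ with $k$ infinite, and has $f_{yx}=t-c$ for $y=(s)$ and $x=(s,t-c)$, $c\in k$. It is not admissible, because $\eps\partial_y(\{s\}f)$ has a nonzero boundary at each of these points $x$.

\begin{proof}[Proof of Theorem \ref{main}(3)]
For $f\in\JJ^p(U)$, Lemma \ref{J}(1) gives $\rho_af\in C^a(U,J^{p-1-a})$, so this array is finite. Thus $\JJ^\bullet$ is a subcomplex of $\II^\bullet$. It contains the finitely supported families. By Lemma \ref{J}(2), (5) and (6), its sections can be restricted, extended by zero, and glued over finite covers. So its terms are flasque sheaves.

Consider the double complex $C^a(U,J_U^p)$ for $a,p\ge0$. For fixed $a$ it resolves $C^a(U,M)$, because $\eps\delta+\delta\eps=1$. For fixed $p$ it resolves $A^0(U,J^p_U)$, by Proposition \ref{uniform}. We obtain quasi-isomorphisms
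\[
\JJ^\bullet(U)\longrightarrow A^0(U,J_U^\bullet)\longrightarrow\operatorname{Tot}C^\bullet(U,J_U^\bullet)\longleftarrow C^\bullet(U,M),
\]
the first being the inclusion of the normalized complex. They are natural in $U$ and compatible with the maps from $M(U)$. By Proposition \ref{gersten}, $\JJ^\bullet$ is a resolution of $\MM$.

By Lemma \ref{J}(4), a pairing induces a pairing of the cosimplicial groups $A^0(U,J_U^\bullet)$. Formula \eqref{cup} is its Alexander--Whitney product, which is a morphism of normalized complexes. It extends the product of the unramified sheaves, so it induces the cup product.

Finally, let $g\colon X'\to X$ be a morphism of smooth varieties. Apply \S\ref{ss:values} to the cycle module $J^p_X$ and follow it by $g^\sharp$:
\[
A^0(X,J_X^p)\longrightarrow A^0(X',g^{-1}J_X^p)\longrightarrow A^0(X',J^p_{X'}).
\]
The first map is natural in the cycle module, so the composite is cosimplicial. Both maps respect products and composition, and they are compatible with restriction to open sets. We get a morphism $\JJ_X^\bullet\to g_*\JJ^\bullet_{X'}$ extending the pullback on $\MM$.
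\end{proof}

\section{Appendix: Gersten property for the local factors}\label{s:app}

\subsection{Smooth varieties}\label{ss:smooth}
We prove Proposition \ref{uniform}. By Lemma \ref{J}(2), it implies Theorem \ref{local} in case (a). The geometry is that of \cite[\S7, Thm.~5.11]{Qu} and \cite[\S6]{Ro}. The coefficients now vary over $X$, so we must also transport them from one projection of Quillen's correspondence to the other.

\begin{proof}[Proof of Proposition \ref{uniform}]
Let $\alpha\in C^a(X,J^p)$ be a cocycle with $a>0$, and let $Z\ne X$ be the closure of its support.

\emph{Step 1: the correspondence.} For $x\in Z$ choose an affine neighbourhood $U_0$ and a principal divisor $Y_0\subset U_0$ containing $Z\cap U_0$. Quillen's lemma \cite[\S7, Lemma 5.12]{Qu}, which holds over any field, provides a morphism $U_0\to\mathbf A^{n-1}$ that is finite on $Y_0$ and smooth at $x$. Let $U\ni x$ be an open subset of its smooth locus. Put
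\[
Y=Y_0\cap U,\qquad W=Y_0\times_{\mathbf A^{n-1}}U .
\]
The projection $q\colon W\to Y_0$ is smooth of relative dimension one, and $r\colon W\to U$ is finite. The diagonal $\sigma\colon Y\to W$ is a closed immersion and a section of $q$ over $Y$. Hence it is a Cartier divisor. As $r^{-1}(x)$ is finite, we can shrink $U$ so that $\sigma(Y)$ is cut out by one function $t$ on $W$.

Finitely many such $U$ cover $Z$. If $\alpha_\Delta\neq0$, then $\Delta$ lies in $Z$ by Lemma \ref{factors}(2). It then lies in one of the sets $Y$, namely in any one containing its last entry. So we can decompose $\alpha$ by the projections $1_\Sigma$ and assume that $\alpha\in C^a(X,N)$. Here $N=1_\Sigma J^p$, and $\Sigma$ is the set of $p$-flags in one $Y$. The module $N$ vanishes on fields centred outside $U$, so $C^\bullet(X,N)=C^\bullet(U,N)$.

\emph{Step 2: transport of coefficients.} For $\Delta\in\Sigma$, the flag $\sigma\Delta$ in $W$ maps to $\Delta$ under both $q$ and $r$. Lemma \ref{factors}(3) and (4) give $W$-morphisms
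\[
W\times_{q,X}X_\Delta\longleftarrow W_{\sigma\Delta}\longrightarrow W\times_{r,X}X_\Delta .
\]
The left one is flat, and the right one is an open and closed immersion. Pull back along the left one and extend by zero along the right one. By Lemma \ref{MS} this is a morphism $\theta_\Delta\colon q^{-1}M_\Delta\to r^{-1}M_\Delta$ of cycle modules over $W$. Over $\sigma(Y)$ all three schemes restrict to $Y_\Delta$, and both arrows restrict to the identity. So $\theta_\Delta$ is the identity on fields centred in $\sigma(Y)$. Together the $\theta_\Delta$ give a morphism of premodules $\theta\colon q^{-1}N\to r^{-1}(1_\Sigma\Pi^p)$.

We claim that $\theta$ lands in $r^{-1}N$. For a field $E$ over $X$, let $Q^p(E)$ be generated by the families $\theta f$. Here we run through all liftings $\Spec E\to W$ along $r$ and all $f\in(q^{-1}N)(E)$. We check the hypotheses of $(\star)$, taking $Q$ to be zero in the other degrees.

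These families are bounded and stable under $\res$ and multiplication, because $\theta$ is a morphism of premodules. A valuation of $E$ centred in $U$ lifts to $W$, since $r$ is finite, and then $\partial_v\theta f=\theta\partial_vf$. A valuation centred outside $U$ gives boundary zero.

It remains to treat $\eps$. Let $w\in W$ be the centre of $E$. If $w\in\sigma(Y)$, then $\theta f=f$ is already admissible. Suppose $w\notin\sigma(Y)$. The components of $\eps\theta f$ are the $(\theta f)_\Delta$ with $\Delta\in\Sigma$ starting at $r(w)$. They come from the fibre of $W_{\sigma\Delta}$ over $w$, which is empty unless $w\ge\sigma r(w)$. But $w$ and $\sigma r(w)$ are distinct points in one fibre of the finite map $r$. So $\eps\theta f=0$. The claim follows from $(\star)$.

\emph{Step 3: the primitive.} Regard $\alpha$ as a cocycle on $Y_0$. Its flat pullback $q^*\alpha$ is a cocycle on $W$ with coefficients in $q^{-1}N$ \cite[Prop.~4.6]{Ro}. It is supported on generic points of fibres of $q$, where $t\ne0$. The boundary of $\{t\}q^*\alpha$ vanishes off $\sigma(Y)$, and by \textbf{R3d} it equals $\sigma_*\alpha$. Therefore
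\[
\partial\, r_*\theta(\{t\}q^*\alpha)=r_*\theta\sigma_*\alpha=r_*\sigma_*\alpha=\alpha
\]
in $C^a(U,N)=C^a(X,N)$.
\end{proof}

\subsection{Regular schemes}
From now on $k$ is perfect and $M$ is continuous. We use Popescu's theorem \cite{Po}: a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones. The first lemma is Panin's argument \cite{Pa}, carried out for cycle modules. All pullbacks in it exist by \S\ref{ss:values}.

\begin{lemma}\label{panin}
Let $R$ be an excellent regular local $k$-algebra.
\begin{enumerate}
\item $A^j(\Spec R,M)=0$ for $j>0$.
\item If $R$ is a filtered colimit of localizations $R_\lambda$ of smooth $k$-algebras, then $M(R)=\colim M(R_\lambda)$.
\end{enumerate}
\end{lemma}

We first note a consequence. Let an excellent regular ring $S$ be a filtered colimit of localizations $B_\lambda$ of smooth $k$-algebras, and suppose that (2) holds for the local rings of $S$. Then $\MM$ on $\Spec S$ is the colimit of the inverse images of the sheaves $\MM$ on $\Spec B_\lambda$, as one sees on stalks. By \cite[Exp.~VI, \S8.7]{SGA},
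\begin{equation}\label{limit}
H^j_Z(\Spec S,\MM)=\colim H^j_{Z_\lambda}(\Spec B_\lambda,\MM),
\end{equation}
where the closed sets $Z_\lambda$ and $Z$ are pulled back from a fixed stage.

\begin{proof}
Presentations as in (2) exist by Popescu's theorem. The colimit in (2) does not depend on the presentation, because smooth algebras are finitely presented and $M(-)$ commutes with localization by \textbf{FD}. We use induction on $\dim R$. A field is the union of its finitely generated subextensions, which are function fields of smooth varieties. So in dimension zero, (2) is the continuity of $M$.

Otherwise choose a regular parameter $t\in R$. We may assume that the $R_\lambda$ are local, that the maps are local, and that $t$ comes from every $R_\lambda$. Then $t$ is a regular parameter of $R_\lambda$, and $R_\lambda/t$ is again a localization of a smooth algebra. By Rost's theorem \cite[Thm.~6.1]{Ro} and localization, $A^j(\Spec R_\lambda[1/t],M)=0$ for $j>0$, and
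\[
0\to M(R_\lambda)\to M(R_\lambda[1/t])\xrightarrow{\partial_t}M(R_\lambda/t)\to0
\]
is exact. This sequence maps to the corresponding left exact sequence for $R$.

To see that pullback commutes with $\partial_t$, factor $R_\lambda\to R$ through the local ring $R'$ of $R_\lambda\otimes_kR$ at the preimage of the maximal ideal. The map $R_\lambda\to R'$ is regular, so \textbf{R3a} applies to it. The kernel of $R'\to R$ is generated by elements which, together with $t$, are part of a regular system of parameters. So \eqref{commute} applies to this map.

The induction hypothesis holds for $R/t$ and for all local rings of $R[1/t]$. Hence $M(R/t)=\colim M(R_\lambda/t)$. Moreover the cycle complex computes the cohomology of $\MM$ on $\Spec R[1/t]$, and \eqref{limit} gives
\[
A^j(\Spec R[1/t],M)=\colim A^j(\Spec R_\lambda[1/t],M)\qquad\text{for all }j .
\]
This proves (2). It also shows that $\partial_t$ is surjective for $R$ and that $R[1/t]$ has no higher cohomology. Now (1) follows from the localization sequence.
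\end{proof}

Theorem \ref{local} in case (b) is the next statement for $R=\OO_{x}$ and $S=\Oh_{xT}$. Quillen's projection is not available here. We replace it by an algebraic one-parameter deformation of the cocycle.

\begin{proposition}
Let $(R,\mm)$ be an excellent regular local $k$-algebra and $R\to S$ a regular homomorphism. Suppose that $S$ is excellent and $\mm S$-adically complete. Then $A^a(\Spec R,M_S)=0$ for $a>0$.
\end{proposition}

\begin{proof}
Let $\alpha$ be a cocycle of degree $a>0$. Choose a regular sequence $f_1,\dots,f_a\in\mm$ vanishing on its support, and let $Z=V(f_1,\dots,f_a)\subset\Spec S$. By Lemma \ref{panin}, the cycle complex computes the cohomology of $\MM$ with supports. As $Z$ has codimension $a$, the group $H^a_Z(\Spec S,\MM)$ is the group of cocycles of degree $a$ supported on $Z$. We regard $\alpha$ as an element of it.

\emph{Step 1: a smooth model.} Apply Popescu's theorem to $R\to S$ and to $k\to R$. It writes $R\to S$ as a filtered colimit of smooth homomorphisms $A\to B$ between smooth $k$-algebras. By \eqref{limit} we find such $A\to B$, mapping to $R\to S$ by $\phi$, such that the $f_i$ come from $A$ and
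\[
\alpha=\phi^*\alpha_0,\qquad\alpha_0\in H^a_{V(f_1,\dots,f_a)}(\Spec B,\MM).
\]
After inverting an element of $A$ which is a unit in $R$, we may assume that $A$ is a domain and is \'etale over $k[z_1,\dots,z_m]$.

\emph{Step 2: the deformation.} Let $\kappa=R/\mm$. The completion of $A\otimes_k\kappa$ at the rational point defined by $\phi$ is $\kappa[[u_1,\dots,u_m]]$, where $u_j=z_j-\overline{\phi(z_j)}$. It is flat over $A$, so $f_1$ is a nonzero power series in it. As in Nagata's trick, there are integers $c_j\ge1$ with $f_1(t^{c_1},\dots,t^{c_m})\ne0$. Indeed, if $u^\nu$ is the lexicographically smallest monomial of $f_1$, it suffices to take $c_j>\sum_{i>j}c_i\nu_i$.

Map $k[z]$ to $R[t]$ by $z_j\mapsto\phi(z_j)+t^{c_j}$. The algebra $A\otimes_{k[z]}R[t]$ is \'etale over $R[t]$, and $\phi$ gives it a section over $t=0$. Let $D$ be its localization at the closed point of this section. Then $D/t=R$, and the $t$-adic completion of $D$ is $R[[t]]$. Write $\tilde f_i$ for the image of $f_i$ under $A\to D\to R[[t]]$. The sequence $t,\tilde f_1,\dots,\tilde f_a$ is regular in $D$ and in $S[[t]]$, and it lies in their Jacobson radicals. So it is regular in any order. By the choice of the $c_j$, the series $\tilde f_1$ is nonzero modulo $\mm$.

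Since $B$ is smooth over $A$, the map $\phi\colon B\to S$ lifts to $\tilde\phi\colon B\to S[[t]]$, compatibly with $A\to R[[t]]$. The ring $S[[t]]$ is regular, and it is excellent by \cite[Main Thm.~2]{KuS}. Put
\[
\tilde Z=V(\tilde f_1,\dots,\tilde f_a),\qquad\tilde\alpha=\tilde\phi^*\alpha_0\in H^a_{\tilde Z}(\Spec S[[t]],\MM).
\]
The set $\tilde Z$ has pure codimension $a$. So $\tilde\alpha$ is a cocycle supported on the generic points of $\tilde Z$, and $t\neq0$ at these points.

\emph{Step 3: the primitive.} Let $\sigma\colon\Spec S\to\Spec S[[t]]$ be the locus $t=0$. Restrict a chain to $t\ne0$, multiply by $\{t\}$, and take the part of the boundary lying in $t=0$. This defines a morphism of the sheafified cycle complexes, since the last two operations both anticommute with $\partial$. On $\MM$ it is $\sigma^*$. It therefore induces $\sigma^*$ on cohomology with supports. As $\sigma^*\tilde\phi^*=\phi^*$, we get
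\[
\partial(\{t\}\tilde\alpha)=\sigma_*\alpha .
\]
The ring $S$ is $\mm S$-adically complete, and $\tilde f_1$ is a unit times a power of $t$ modulo $\mm$. By Weierstra\ss\ division, $S[[t]]/(\tilde f_1)$ is finite and free over $S$. Let $r$ be the corresponding finite morphism. Then
\[
\beta=r_*(\{t\}\tilde\alpha)\in C^{a-1}(\Spec S,M)
\]
satisfies $\partial\beta=\alpha$.

\emph{Step 4: the primitive is algebraic.} Let $\zeta$ be a generic point of $\tilde Z$, with images $s\in\Spec S$ and $y\in\Spec R$. As $r$ is finite and flat, $s$ has codimension $a-1$. The image of $\zeta$ in $\Spec D$ contains the regular sequence $\tilde f_1,\dots,\tilde f_a$, so it has codimension at least $a$. The fibres of $\Spec D\to\Spec R$ have dimension at most one, so $y$ has codimension at least $a-1$. By flatness of $R\to S$, the point $s$ is then a generic point of its fibre. Thus $\beta$ and $\partial\beta=\alpha$ are both supported on generic points of fibres. By Lemma \ref{MS}(3), $\beta$ lies in $C^{a-1}(\Spec R,M_S)$.
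\end{proof}

\end{document}
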